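\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bX}{\mathsf{X}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Attr}{\mathsf{Attr}}
\DeclareMathOperator{\sAttr}{Attr}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}
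\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Stable envelopes as fundamental classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okounkov proved that elliptic stable envelopes exist and are unique for every attractive line bundle. We give a proof that uses no Euler or Chern classes and needs no separate argument for the support condition. Away from resonances, the full attracting set carries the same twisted classes as the attracting manifold, and the stable envelope is the class that corresponds to $1$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Stable envelopes}

\subsubsection{}

A singular variety has a fundamental class because, in the relevant degree, Borel--Moore homology does not see the singular locus. The class of the smooth part therefore extends in exactly one way.

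When a torus $\bA$ acts on a smooth variety $\bX$, one would like to extend in the same manner the class of the attracting correspondence $\Attr\subset\bX\times\bX^\bA$. It is open in a closed subvariety $\Attr^f$, the full attracting set, but its complement there need not have smaller dimension. In elliptic cohomology, the role of the degree is played by a line bundle. For a suitable line bundle the complement is again invisible, and the resulting extension is the elliptic stable envelope.

\subsubsection{}

Stable envelopes were introduced in cohomology by Maulik and Okounkov \cite{MO}. Aganagic and Okounkov \cite{AO} defined the elliptic version, proved its uniqueness, and constructed it for Nakajima varieties by abelianization. The general existence and uniqueness theorem is \cite[Theorem 1]{O1}. Its proof was extended to reductive groups in \cite{O2}. See \cite{IMZ} for attractive line bundles on nonsymplectic varieties, and \cite{COZZ} for critical loci in cohomology and K-theory. We know of no earlier proof of the general theorem other than that of \cite{O1,O2}.

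\subsubsection{}

That proof, in \cite[Section 2.5]{O1}, extends a section across one attracting manifold at a time. Each step needs a short exact sequence. It is obtained from the self-intersection formula, together with a study of the zeros of the elliptic Euler class by means of the Chern class map to a symmetric power of the elliptic curve. The class so constructed is at first known to be supported on a set larger than $\Attr^f$. The finer support condition is deduced afterwards, from uniqueness on the complement of $\Attr^f$.

We prove the same theorem, with the same hypotheses and the same locus of poles, and with two simplifications.
\begin{itemize}
\item Euler classes, Chern roots and the self-intersection formula are not used. The only divisors in the proof are kernels of characters in the elliptic cohomology of a point.
\item The class is constructed on $\Attr^f$ itself. Existence, uniqueness and support are all read off from one commutative square, diagram \eqref{square}.
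\end{itemize}
The second point also gives a slightly stronger conclusion: a canonical lift of the stable envelope to cohomology with supports in $\Attr^f$.

\subsubsection{}

Two ideas of \cite{O1} are kept. Attracting manifolds are removed one at a time, and their contributions are killed by the vanishing of sheaf cohomology away from resonances. The proof in \cite{O1} is already short. What we gain is a smaller set of tools, and we do not claim a new mechanism.

\subsection{Assumptions}

The assumptions are those of \cite{O1}. A torus $\bT$ acts on a smooth quasiprojective complex variety $\bX$, and $\bA\subset\bT$ is a subtorus. We fix a chamber for the $\bA$-weights of the normal bundle to $\bX^\bA$, and a cocharacter $\sigma:\C^\times\to\bA$ in this chamber. For a component $F$ of $\bX^\bA=\bigsqcup F_i$, put
$$
\sAttr(F)=\Big\{x\in\bX \;\Big|\; \pi(x):=\lim_{t\to0}\sigma(t)\,x \textup{ exists and lies in } F\Big\}\,.
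$$
We assume that $\bigcup_i\sAttr(F_i)$ is closed in $\bX$. Nothing is assumed about the cohomology of $\bX$, and the $F_i$ need not be proper.

\subsection{Attracting manifolds}

\subsubsection{}\label{s_BB}

By \cite{BB}, $\sAttr(F)$ is a smooth locally closed subvariety, on which the action of $\sigma(t)$ extends to $t=0$. Thus $\sigma(t)$, $0\le t\le 1$, is a $\bT$-equivariant deformation retraction onto $F$ which preserves the fibers of $\pi$. The normal bundle of $\sAttr(F)$ restricts on $F$ to $N_{<0}$, the part of $T\bX|_F$ of negative $\sigma$-weight.

Fix a partial order on the components such that
$$
\overline{\sAttr(F_i)}\cap F_j\ne\varnothing\quad\Rightarrow\quad F_j\le F_i\,.
$$
Such an order exists because the action can be linearized \cite[Section 3.2]{MO}. By our assumption, any point of $\overline{\sAttr(F_i)}$ has a limit in $\bX^\bA$, and this limit is again in the closure. Hence
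\begin{equation}\label{closure}
\overline{\sAttr(F_i)}\subset\bigcup_{F_j\le F_i}\sAttr(F_j)\,.
\end{equation}

\subsubsection{}\label{s_lower}

Correspondences live on $\bW=\bX\times\bX^\bA$. The components of $\bW^\bA$ are the products $G=F_j\times F_i$, with attracting manifolds and limit maps
$$
\pi:\ \sAttr(G)=\sAttr(F_j)\times F_i\ \to\ G\,.
$$
Call $G$ \emph{lower} if $F_j<F_i$. Let $\Attr^<$ be the union of $\sAttr(G)$ over all lower $G$, and let $\Attr^\le$ be the union over all $G$ with $F_j\le F_i$.

List the lower components as $G_1,\dots,G_n$, placing $F_k\times F_i$ before $F_j\times F_i$ whenever $F_k<F_j$. By \eqref{closure}, the union $\sAttr(G_1)\cup\dots\cup\sAttr(G_m)$ is closed for each $m$.

\subsubsection{}

Call a closed $\bT$-invariant subvariety $Z\subset\bW$, possibly reducible, \emph{saturated} if
$$
Z\cap\sAttr(G)=\pi^{-1}(Z\cap G)\quad\textup{for all $G$}\,.
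$$
For example, $\bW$ is saturated. Let $\Attr=\{(x,\pi(x))\}\subset\bW$ be the preimage under $\pi$ of the diagonal of $\bX^\bA$. The \emph{full attracting set} $\Attr^f$ is the smallest saturated subvariety containing $\Attr$. One reaches it by alternately taking closures and adding attracted points.

By \eqref{closure}, each $\sAttr(F_i)\times F_i$ is closed in $\bW\setminus\Attr^<$, and so is the graph of $\pi$ inside it. Therefore $\Attr\cup\Attr^<$ is closed. It is clearly saturated, so
\begin{equation}\label{top}
\Attr^f\setminus\Attr^<=\Attr\,.
\end{equation}

\subsection{Equivariant elliptic cohomology}

\subsubsection{}

As in \cite{O1}, $E$ is an elliptic curve over a Noetherian base for which equivariant elliptic cohomology is defined. For a pair of $\bT$-spaces, we write
$$
\cH_\bT(V,V')=\bigoplus_k\cH^k_\bT(V,V')
$$
for its cohomology. Each summand is a coherent sheaf on $\cE_\bT=\Hom(\cha\bT,E)$. The scheme $\Ell_\bT(V)=\Spec\cH^0_\bT(V)$ is finite over $\cE_\bT$, and we identify sheaves on it with their direct images on $\cE_\bT$. A line bundle on $\Ell_\bT(V)$ is thus an invertible $\cH^0_\bT(V)$-module.

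\subsubsection{}

The quotient $\bT\to\bT/\bA$ induces a map
$$
\phi:\cE_\bT\to\cE_{\bT/\bA}\,.
$$
Since $\bT\cong\bA\times\bT/\bA$, this is a projection with fiber $\cE_\bA$. In particular, it is flat and proper.

The four standard properties of the theory that we use are stated as (H1)--(H4) in Appendix \ref{s_app}.

\subsection{Plan of the paper and acknowledgments}

\subsubsection{}

Sections \ref{s_supp}--\ref{s_def} introduce the objects in the theorem and state it. The whole proof is in Section \ref{s_proof}. It relies on no lemma of \cite{O1}.

\subsubsection{}

Besides \cite{O1}, we draw on the following sources. The principle that Morse-type stratifications give short exact sequences in equivariant cohomology is due to Atiyah and Bott \cite{AB}. Deriving it from localization and the absence of torsion is a familiar alternative to their Euler class argument. Localization itself goes back to Segal \cite{Se} in K-theory, and the proof by orbits used below can be found, for elliptic cohomology, in \cite[Section 2.2]{Ga}. Discarding strata through the vanishing of cohomology with supports is the method of Teleman \cite{Te} for coherent sheaves. In ordinary cohomology, stable envelopes are already realized as cycles in \cite{MO}.

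\section{Elliptic stable envelopes}

\subsection{Classes with supports}\label{s_supp}

\subsubsection{}

Let $\cS$ be a line bundle on $\Ell_\bT(\bX)$, and put
$$
\cS_\bA=\cS|_{\bX^\bA}\otimes\Theta(-N_{<0})\,,\qquad
\cS_\bA^\triangledown=\cS_\bA^{-1}\otimes\Theta(T\bX^\bA)\,.
$$
Following \cite{O1}, $\cS$ is called \emph{attractive} if $\cS_\bA$ has degree zero along the fibers of $\phi$. We fix an attractive $\cS$ and consider the line bundle
$$
\cL=\cS\boxtimes\cS_\bA^\triangledown
$$
on $\Ell_\bT(\bW)$. On a component $G=F_j\times F_i$, the definitions give
\begin{equation}\label{LG}
\cL|_G\otimes\Theta(-N_{<0})=\cP_G\otimes\Theta(TF_i)\,,\qquad
\cP_G:=\cS_\bA|_{F_j}\boxtimes\big(\cS_\bA|_{F_i}\big)^{-1}\,,
\end{equation}
where $N_{<0}$ is pulled back from $F_j$.

\subsubsection{}

For a locally closed invariant subvariety $Z\subset\bW$, choose an invariant open $U\subset\bW$ which contains $Z$ as a closed subset, and define
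$$
\cL_Z=\cL\otimes_{\cH^0_\bT(\bW)}\cH_\bT(U,U\setminus Z)\,.
$$
By excision, this graded sheaf on $\cE_\bT$ does not depend on $U$. If $Z$ is open, its degree zero part $\cL^0_Z$ is the pullback of $\cL$ to $\Ell_\bT(Z)$.

Tensoring with $\cL$ is exact. So, for $Y$ closed and invariant in $Z$, the triple $(U,U\setminus Y,U\setminus Z)$ gives an exact sequence
\begin{equation}\label{les}
\dots\to\cL^k_Y\to\cL^k_Z\to\cL^k_{Z\setminus Y}\to\cL^{k+1}_Y\to\cdots\,.
\end{equation}

\subsubsection{}

The manifold $\Attr$ retracts onto the diagonal of $\bX^\bA$, where its normal bundle is $N_{<0}\oplus T\bX^\bA$ and where $\cP_G$ is canonically trivial. By \eqref{LG} and the Thom isomorphism (H4),
\begin{equation}\label{one}
\cL_\Attr\cong\cH_\bT(\bX^\bA)\,.
\end{equation}
The class $[\Attr]$ is the image of $1$ under $\cL^0_\Attr\to\cL^0_{\bW\setminus\Attr^<}$. In other words, it is the pushforward of $1$ along the closed embedding $\Attr\to\bW\setminus\Attr^<$, as in \cite{O1}.

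\subsection{Resonant locus}

By (H3), the map $\Ell_\bT(G)\to\Ell_{\bT/\bA}(G)$ is a base change of $\phi$, and we denote it by the same letter.

\begin{Definition}[\cite{O1}]
The \emph{resonant locus} $\bDel\subset\cE_{\bT/\bA}$ is the union, over all lower $G$, of the images of $\supp\sR\phi_*\cP_G$.
\end{Definition}

This set is closed, because $\phi$ is proper and $\Ell_{\bT/\bA}(G)$ is finite over $\cE_{\bT/\bA}$. Put
$$
\Omega=\cE_\bT\setminus\phi^{-1}(\bDel)\,.
$$
A section of $\cL(\infty\bDel)$ means a section of $\cL$ over $\Omega$.

Attractiveness serves to make $\bDel$ small, since a nontrivial line bundle of degree zero on an abelian variety has no cohomology. It has no other role below.

\subsection{Definition of $\Stab$}\label{s_def}

\subsubsection{}

\begin{Definition}[\cite{AO,O1}]
An \emph{elliptic stable envelope} for $\cS$ is a section $\Stab$ of $\cL(\infty\bDel)$ such that
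\begin{itemize}
\item[(i)] its restriction to $\bW\setminus\Attr^<$ is $[\Attr]$;
\item[(ii)] it is supported on $\Attr^f$, that is, its restriction to $\bW\setminus\Attr^f$ is zero.
\end{itemize}
\end{Definition}

\begin{Theorem}[Okounkov]\label{t1}
Exactly one section of $\cL(\infty\bDel)$ satisfies \textup{(i)}, and it also satisfies \textup{(ii)}. Thus the elliptic stable envelope exists and is unique, even among correspondences supported on $\Attr^\le$.
\end{Theorem}

\subsubsection{}

We deduce this from the following statement, which says that $\Attr^<$ is invisible over $\Omega$, whatever supports are imposed.

\begin{Proposition}\label{p1}
For every saturated $Z\subset\bW$, the restriction map
$$
H^0(\Omega,\cL_Z)\to H^0(\Omega,\cL_{Z\setminus\Attr^<})
$$
is bijective.
\end{Proposition}

\subsection{Proof of Theorem \ref{t1}}\label{s_proof}

\subsubsection{}

Take $Z=\Attr^f$ and $Z=\bW$ in Proposition \ref{p1}. In view of \eqref{top}, we get a commutative square
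\begin{equation}\label{square}
\vcenter{\xymatrix{
H^0(\Omega,\cL^0_{\Attr^f})\ar[r]^-{\sim}\ar[d] & H^0(\Omega,\cL^0_{\Attr})\ar[d]^{1\,\mapsto\,[\Attr]}\\
H^0(\Omega,\cL)\ar[r]^-{\sim} & H^0(\Omega,\cL^0_{\bW\setminus\Attr^<})
}}
\end{equation}
whose vertical maps forget supports. By the bottom row, exactly one section satisfies (i). By the top row, this section comes from $\cL^0_{\Attr^f}$, so it satisfies (ii). It remains to prove the proposition.

\subsubsection{}

We remove $\sAttr(G_1),\dots,\sAttr(G_n)$ from $Z$ in the order of Section \ref{s_lower}. Let $G=G_m=F_j\times F_i$, and let $U\subset\bW$ be the complement of the attracting manifolds already removed. Then $U$ is open and $\sAttr(G)$ is closed in $U$. Put
$$
Z'=Z\cap U\,,\qquad C=Z\cap G\,,\qquad Y=Z\cap\sAttr(G)=\pi^{-1}(C)\,.
$$
We must show that $H^0(\Omega,\cL_{Z'})\to H^0(\Omega,\cL_{Z'\setminus Y})$ is bijective.

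The pair $(\sAttr(G),\sAttr(G)\setminus Y)$ deformation retracts onto $(G,G\setminus C)$, by Section \ref{s_BB}. So the Thom isomorphism gives
$$
\cH_\bT(U,U\setminus Y)\cong\Theta(-N_{<0})\otimes\cH_\bT(G,G\setminus C)\,.
$$
Tensor this with $\cL$. Since $\bA$ acts trivially on $G$ and on $TF_i$, formula \eqref{LG} and (H3) give
\begin{equation}\label{LY}
\cL_Y\cong\cP_G\otimes\phi^*\cM\,,\qquad
\cM=\Theta(TF_i)\otimes\cH_{\bT/\bA}(G,G\setminus C)\,.
\end{equation}
We will need to know nothing more about the sheaf $\cM$ on $\Ell_{\bT/\bA}(G)$. This is why supports come at no cost: they only affect $\cM$.

As $\phi$ is flat, the projection formula reads
$$
\sR\phi_*(\cP_G\otimes\phi^*\cM)\cong\sR\phi_*\cP_G\otimes^{\sL}\cM\,.
$$
The right-hand side vanishes over the complement of $\bDel$, because $G$ is lower. Hence
\begin{equation}\label{vanish}
H^q(\Omega,\cL_Y)=0\quad\textup{for all $q$}\,.
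\end{equation}

\subsubsection{}

\begin{Lemma}\label{l1}
The map $\cL_Y\to\cL_{Z'}$ is injective in every degree.
\end{Lemma}

\begin{proof}
For a character $\chi$ of $\bT$ which is nontrivial on $\bA$, let $D_\chi$ be the kernel of $\chi:\cE_\bT\to E$. If an orbit $\bT/\Gamma$ is not fixed by $\bA$, then some such $\chi$ is trivial on $\Gamma$, and $\cH_\bT(\bT/\Gamma)$ is supported on $D_\chi$ by (H2). Up to homotopy, $U$ and $U\setminus Y$ are obtained from their $\bA$-fixed loci by attaching finitely many cells with orbits of this kind. So, outside a finite union $D$ of the $D_\chi$, restriction to the fixed locus is an isomorphism for both spaces, and hence for the pair.

The only component of $U^\bA$ that meets $Y$ is $G$, and $Y\cap G=Z'\cap G=C$. The restriction map for the pair is therefore the composition
$$
\cH_\bT(U,U\setminus Y)\to\cH_\bT(U,U\setminus Z')\to\cH_\bT(G,G\setminus C)\,.
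$$
It follows that the kernel of $\cL_Y\to\cL_{Z'}$ is supported on $D$.

Choose coordinates $(a,t)$ on $\cE_\bA\times\cE_{\bT/\bA}$ in which $\chi(a,t)=d\,a_1+\chi'(t)$, with $d$ a nonzero integer. Multiplication by $d$ on $E$ is flat, so $(\chi,\phi):\cE_\bT\to E\times\cE_{\bT/\bA}$ is flat. Thus $D_\chi$ is a Cartier divisor which is flat over $\cE_{\bT/\bA}$. If $f$ is its local equation, the sequence
$$
0\to\cO_{\cE_\bT}\xrightarrow{\ f\ }\cO_{\cE_\bT}\to\cO_{D_\chi}\to0
$$
therefore stays exact after tensoring with $\cM$ over $\cO_{\cE_{\bT/\bA}}$. So $f$ is injective on $\phi^*\cM$. Since $\cP_G$ is invertible, $f$ is also injective on $\cL_Y$, by \eqref{LY}. A section supported on $D$ is locally killed by a product of such equations $f$, so the kernel is zero.
\end{proof}

\subsubsection{}

By Lemma \ref{l1}, the sequence \eqref{les} breaks into short exact sequences
$$
0\to\cL_Y\to\cL_{Z'}\to\cL_{Z'\setminus Y}\to0\,.
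$$
By \eqref{vanish} for $q=0,1$, the surjection here is bijective on sections over $\Omega$. This proves Proposition \ref{p1} and Theorem \ref{t1}. \qed

\subsection{The fundamental class}

\subsubsection{}

The top row of \eqref{square} singles out a class
$$
[\Attr^f]\in H^0(\Omega,\cL^0_{\Attr^f})\,,
$$
namely the unique extension of the section $1$ of \eqref{one}. This is the fundamental class of the title. The stable envelope is obtained from it by forgetting supports, which can lose information.

\subsubsection{Example}

Let $\bT$ act trivially on $\bX=\C$. Then $\bDel=\varnothing$, and $\Attr^f$ is the diagonal in $\bW=\C^2$. The inclusion into $\bW$ of a point off the diagonal is a homotopy equivalence, so every section of $\cL$ supported on the diagonal is zero. In particular, $\Stab=0$ as a section of $\cL$, whereas $[\Attr^f]$ generates $\cL_{\Attr^f}\cong\cH_\bT(\C)$.

\appendix

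\section{Constructions in elliptic cohomology}\label{s_app}

\subsection{Basic properties}

In cohomology, a torus stands for its maximal compact subgroup. Spaces have the equivariant homotopy type of finite complexes, with cells of the form $\bT/\Gamma\times(\textup{disc})$. The following properties belong to the standard framework in which the theorem is stated in \cite{O1}. See \cite{GKV} for the axioms, \cite{Gr,Ga} for complex elliptic curves, and \cite{Lu,GM} for the construction over other bases.

\begin{itemize}
\item[(H1)] $\cH_\bT$ is a multiplicative cohomology theory. It is homotopy invariant and satisfies excision. A triple $(V,V',V'')$ has a natural long exact sequence, whose maps are linear over $\cH^0_\bT(V)$.

\item[(H2)] For a closed subgroup $\Gamma\subset\bT$, the sheaf $\cH_\bT(\bT/\Gamma)$ is supported on the subgroup $\Hom(\cha\Gamma,E)\subset\cE_\bT$.

\item[(H3)] If $\bA$ acts trivially on $V$, then $\cH_\bT(V,V')=\phi^*\cH_{\bT/\bA}(V,V')$, compatibly with products.

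\item[(H4)] For an equivariant complex vector bundle $N$ over $R$, the Thom sheaf
$$
\Theta(-N)=\cH^0_\bT(N,N\setminus R)
$$
is a line bundle on $\Ell_\bT(R)$, with inverse denoted $\Theta(N)$. It commutes with pullback and takes direct sums to tensor products. If $R\subset U$ is a closed invariant submanifold with normal bundle $N$, and $Y\subset R$ is a closed invariant subvariety, then multiplication in a tubular neighborhood gives an $\cH^0_\bT(U)$-linear isomorphism
$$
\Theta(-N)\otimes_{\cH^0_\bT(R)}\cH_\bT(R,R\setminus Y)\xrightarrow{\ \sim\ }\cH_\bT(U,U\setminus Y)\,.
$$
\end{itemize}

Properties (H3) and (H4) are often stated only for $V'=\varnothing$ and $Y=R$. The forms above follow from these cases by the five lemma, as $\phi^*$ and tensoring with $\Theta(-N)$ are exact.

\subsection{Two general facts}

\subsubsection{}

An invariant semialgebraic subset of a representation of a compact Lie group has the equivariant homotopy type of a finite equivariant cell complex \cite{PS1,PS2}. This applies to all invariant locally closed subvarieties of $\bW$. Indeed, they embed equivariantly in a projective space, which is an invariant real algebraic set of Hermitian matrices.

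\subsubsection{}

The projection formula is used in the following form \cite[Tag 08EU]{St}. If $g$ is a quasicompact and quasiseparated morphism of schemes, and $\cP$ and $\cM$ are complexes with quasicoherent cohomology on its source and target, then
$$
\sR g_*\cP\otimes^{\sL}\cM\cong\sR g_*\big(\cP\otimes^{\sL}\sL g^*\cM\big)\,.
$$

\begin{thebibliography}{99}

\bibitem{AO} M.~Aganagic and A.~Okounkov, \emph{Elliptic stable envelopes}, J. Amer. Math. Soc. \textbf{34} (2021), 79--133, arXiv:1604.00423.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{COZZ} Y.~Cao, A.~Okounkov, Y.~Zhou, and Z.~Zhou, \emph{Stable envelopes for critical loci}, arXiv:2512.23929.

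\bibitem{Ga} N.~Ganter, \emph{The elliptic Weyl character formula}, Compos. Math. \textbf{150} (2014), arXiv:1206.0528.

\bibitem{GM} D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms}, Compos. Math. \textbf{159} (2023), 2638--2693.

\bibitem{GKV} V.~Ginzburg, M.~Kapranov, and E.~Vasserot, \emph{Elliptic algebras and equivariant elliptic cohomology}, arXiv:q-alg/9505012.

\bibitem{Gr} I.~Grojnowski, \emph{Delocalised equivariant elliptic cohomology}, in: Elliptic cohomology, London Math. Soc. Lecture Note Ser. \textbf{342} (2007), 114--121.

\bibitem{IMZ} N.~Ishtiaque, S.~F.~Moosavian, and Y.~Zhou, \emph{Elliptic stable envelopes for certain non-symplectic varieties and dynamical $R$-matrices for superspin chains from the Bethe/gauge correspondence}, SIGMA \textbf{20} (2024), 099.

\bibitem{Lu} J.~Lurie, \emph{A survey of elliptic cohomology}, in: Algebraic topology, Abel Symp. \textbf{4} (2009), 219--277.

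\bibitem{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem{O1} A.~Okounkov, \emph{Inductive construction of stable envelopes}, arXiv:2007.09094.

\bibitem{O2} A.~Okounkov, \emph{Nonabelian stable envelopes, vertex functions with descendents, and integral solutions of $q$-difference equations}, arXiv:2010.13217.

\bibitem{PS1} D.~H.~Park and D.~Y.~Suh, \emph{Linear embeddings of semialgebraic $G$-spaces}, Math. Z. \textbf{242} (2002), 725--742.

\bibitem{PS2} D.~H.~Park and D.~Y.~Suh, \emph{The equivariant Whitehead groups of semialgebraic $G$-sets}, Osaka J. Math. \textbf{40} (2003), 287--311.

\bibitem{Se} G.~Segal, \emph{Equivariant K-theory}, Publ. Math. IH\'ES \textbf{34} (1968), 129--151.

\bibitem{St} \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

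\end{thebibliography}

\end{document}
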